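\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CV}{\mathcal V}
\newcommand{\CW}{\mathcal W}
\newcommand{\CZ}{\mathcal Z}

\title[A direct proof of almost finiteness]{A direct proof of almost finiteness for non-free actions of virtually $\Z$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Ma showed that minimal topologically free actions of virtually $\Z$ groups with the small boundary property are almost finite. We give a short elementary proof. The castle consists of the Voronoi cells of one small open set. Its remainder is null for all invariant measures and is absorbed by a greedy matching. The proof needs no zero-dimensional extension, no quasi-tiling, no comparison theorem and no estimate on fixed point sets. Their theorem on locally finite-by-virtually $\Z$ groups follows in a few lines.
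\end{abstract}

\maketitle

\section{Introduction}

A large part of the recent work on classifying crossed product $C^*$-algebras rests on \emph{almost finiteness}, a topological form of the Rokhlin lemma. This property is due to Matui \cite{Matui} for ample groupoids and to Kerr \cite{Kerr} for actions on compact metrizable spaces. Kerr showed that it makes the crossed product of a free minimal action $\CZ$-stable. Kerr and Szab\'o \cite{KS} then identified it, for free actions, with the conjunction of the small boundary property and dynamical comparison. Since simplicity of the crossed product of a minimal action requires only topological freeness, Li and Ma \cite{LM} raised the following question.

\begin{ques}\label{ques}
Which minimal topologically free actions of amenable groups with the small boundary property are almost finite, or almost finite in measure?
\end{ques}

Not all of them are, by examples of Joseph \cite{Jo2}. On the positive side, Ortega and Scarparo \cite{OS} settled the case of Cantor minimal systems of the infinite dihedral group $D_\infty$, and Li and Ma proved two general theorems. We reprove both, keeping their lettering. The first concerns group extensions. In \cite{LM} it asserts that the last two of the four properties below are equivalent.

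\begin{introthm}[Corollary \ref{cor:A}]\label{thm:A}
Let $\Gamma$ be a countable group with a locally finite normal subgroup $F$ such that $\Gamma/F$ is virtually $\Z$. For a minimal action of $\Gamma$ on the Cantor set $X$ with $X/F$ Hausdorff, topological freeness, almost finiteness, almost finiteness in measure and essential freeness are equivalent. Each of them forces $F$ to be finite.
\end{introthm}

The second is the main result of \cite{LM}. It answers Question \ref{ques} for virtually $\Z$ groups, and it is the source of the $\CZ$-stability statement \cite[Theorem C(ii)]{LM}.

\begin{introthm}[Corollary \ref{cor:B}]\label{thm:B}
If a virtually $\Z$ group acts minimally and topologically freely on an infinite compact metrizable space, and the action has the small boundary property, then the action is almost finite.
\end{introthm}

We know of two earlier proofs of Theorem \ref{thm:B}. The one in \cite{LM} first obtains essential freeness from \cite[Corollary 2.4]{Jo1} and passes to the zero-dimensional extension of \cite{KS}. It then divides by a finite normal subgroup, applies Kakutani--Rokhlin partitions or the theorem of \cite{OS}, and carries the castles back. It ends with Naryshkin's comparison theorem \cite[Theorem A]{Na}. The other is due to Gardella, Geffen, Gesing, Kopsacheilis and Naryshkin \cite{GGGKN}, and covers all groups of polynomial growth. It builds the castles by extending the Ornstein--Weiss argument of \cite{KS} to essentially free actions, first in dimension zero, and again relies on \cite{Jo1} and \cite{Na}. More recently, Glasner and Liu \cite{GL} proved comparison for all zero-dimensional actions of countably infinite amenable groups. Their almost finiteness theorem concerns free actions and does not include Theorem \ref{thm:B}.

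The proof given here uses none of these results and has two steps. First, we fix a small open set $U$ and assign to each point $x$ the first group element $g$, in order of length, such that $x\in gU$. Because we choose a group element, and not just a nearest point of $U$, the resulting levels are disjoint whatever the stabilizers are. The shapes are intervals up to their endpoints, hence F{\o}lner, and only a closed null set is left over. Second, we show that a closed null set is subequivalent to every non-empty open set. Apart from textbook topology and measure theory, the only input is the classical description of virtually $\Z$ groups recalled in Remark \ref{rmk:line}.

Both steps build on known ideas. Towers made from Voronoi cells appear for free $\Z^d$-actions in \cite{Fo}, \cite{Matui} and \cite{GLT}. Marker sets were applied to virtually cyclic groups in \cite{ALSS} and \cite{BL}, and cutting along null boundaries is standard, as in \cite{KS}. The statement of the second step is a special case of Naryshkin's theorem, and the greedy matching and its counting argument are those of \cite[Lemma 3.1]{Na}. The simplification there is the cancellation rule of Lemma \ref{lem:cancel}, which replaces his nested metric neighbourhoods. Since our remainder is null, his reduction of comparison to weak $m$-comparison is not needed either.

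\section{Preliminaries}

Throughout, $\Gamma$ is a countably infinite amenable group acting by homeomorphisms on a non-empty compact metric space $X$. The set $M_\Gamma(X)$ of invariant Borel probability measures is non-empty. A Borel set is \emph{null} if it has measure zero for all $\mu\in M_\Gamma(X)$. Translates and finite unions of null sets are null.

The action is \emph{minimal} if every orbit is dense. In that case finitely many translates of any non-empty open set $O$ cover $X$, so $\mu(O)>0$ for all $\mu\in M_\Gamma(X)$. The action is \emph{topologically free} if the fixed point set of each $g\neq e$ is nowhere dense, and \emph{essentially free} if each of these sets is null. By Baire's theorem, a topologically free action has a point with trivial stabilizer. The action has the \emph{small boundary property} if the open sets with null boundary form a basis of the topology.

\begin{defn}[\cite{Kerr}]
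For a closed set $A$ and an open set $O$, write $A\prec O$ if $A$ is covered by finitely many open sets $V_j$ that have pairwise disjoint translates $s_jV_j$ contained in $O$. In particular $\emptyset\prec O$ always holds.
\end{defn}

An \emph{open castle} is a finite family $\{(S_i,B_i):i\in I\}$ of finite \emph{shapes} $S_i\subset\Gamma$ and open \emph{bases} $B_i\subset X$ such that the \emph{levels} $sB_i$, for $i\in I$ and $s\in S_i$, are pairwise disjoint. Its \emph{remainder} is the closed set $X\setminus\bigsqcup_i S_iB_i$. A finite set $S\subset\Gamma$ is \emph{$(K,\epsilon)$-F{\o}lner} if $|KS\setminus S|<\epsilon|S|$.

\begin{defn}[\cite{Kerr}, \cite{KS}]\label{defn:af}
The action is \emph{almost finite} if for all finite $K\subset\Gamma$, all $\epsilon>0$ and all integers $n\geq1$, some open castle $\{(S_i,B_i):i\in I\}$ has the following properties:
\begin{enumerate}[label=(\roman*)]
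\item the shapes are $(K,\epsilon)$-F{\o}lner;
\item the levels have diameter less than $\epsilon$;
\item the remainder $A$ satisfies $A\prec\bigsqcup_i S_i'B_i$ for some sets $S_i'\subset S_i$ with $|S_i'|<|S_i|/n$.
\end{enumerate}
It is \emph{almost finite in measure} if the same is true with (iii) replaced by $\sup_{\mu\in M_\Gamma(X)}\mu(A)<\epsilon$.
\end{defn}

\begin{rmk}\label{rmk:line}
Let $\Gamma$ be virtually $\Z$, that is, let it have an infinite cyclic subgroup of finite index. Then $\Gamma$ has a finite normal subgroup with quotient $\Z$ or $D_\infty$ \cite[Lemma 4.1]{Wall}. Hence $\Gamma$ acts transitively on $\Z$ by isometries, with stabilizers of some finite order $q$. Put
\[
p(g)=g^{-1}\cdot 0\in\Z,\qquad \ell(g)=|p(g)|,\qquad D_r=\{g\in\Gamma:\ell(g)\leq r\}
\]
for integers $r\geq0$. Every integer has exactly $q$ preimages under $p$, so $|D_r|=q(2r+1)$. As $h$ acts isometrically, we have
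\begin{equation}\label{eq:length}
\ell(gh^{-1})=|hg^{-1}\cdot0|=|p(g)-p(h)|\qquad(g,h\in\Gamma).
\end{equation}
It follows that $\ell(h^{-1})=\ell(h)$ and $|p(kg)-p(g)|=\ell(k)$. Therefore $D_r^{-1}=D_r$ and $D_rD_{r'}\subset D_{r+r'}$, and $(D_r)$ is a F{\o}lner sequence. We keep this notation whenever $\Gamma$ is virtually $\Z$.
\end{rmk}

\section{Almost finiteness and almost finiteness in measure}

We begin with the castle.

\begin{prop}\label{prop:castle}
Let $\Gamma$ be virtually $\Z$ and let $\Gamma\curvearrowright X$ be minimal and topologically free with the small boundary property. Given a finite $K\subset\Gamma$, $\epsilon>0$ and $n\geq1$, there is an open castle such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item each shape is $(K,\epsilon)$-F{\o}lner, contains $e$ and has more than $n$ elements;
\item each level has diameter less than $\epsilon$;
\item the remainder is null.
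\end{enumerate}
\end{prop}

\begin{proof}
Choose integers $r,L\geq0$ with $K\subset D_r$ and $2L+1>\max\{n,\,2(r+1)/\epsilon\}$. Take a point with trivial stabilizer. It has an open neighbourhood $U$ with null boundary such that
\begin{equation}\label{eq:marker}
hU\cap U=\emptyset\qquad\text{for all }h\in D_{2L}\setminus\{e\}.
\end{equation}
By minimality, $EU=X$ for some $E=D_R$. Enumerate $\Gamma$ so that $\ell$ is non-decreasing, and let $c(x)$ be the first $g\in\Gamma$ with $x\in gU$. Then $c(x)\in E$ for all $x$. For $u\in U$ put
\[
S(u)=\{g\in\Gamma: c(gu)=g\}\subset E.
\]
We then have:
\begin{equation}\label{eq:unique}
\text{each $x\in X$ equals $gu$ for exactly one pair $u\in U$, $g\in S(u)$.}
\end{equation}
Indeed, $g=c(x)$ and $u=g^{-1}x$ is such a pair, and it is the only possible one.

\emph{The shapes.} Fix $u\in U$ and let $H=\{h\neq e: hu\in U\}$. The elements $g'\neq g$ with $gu\in g'U$ are exactly those of the form $gh^{-1}$ with $h\in H$. So $g\in S(u)$ if and only if $g$ precedes $gh^{-1}$ for every $h\in H$. Consider
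\[
J=\{z\in\R: |z|\leq|z-p(h)|\text{ for all }h\in H\}.
\]
By \eqref{eq:marker} we have $|p(h)|\geq2L+1$ for $h\in H$. Thus each inequality defines a closed half-line that contains $0$ and ends at $p(h)/2$, and it is strict away from that endpoint. Hence $J$ is a closed interval whose interior contains $[-L,L]$. Since the enumeration respects $\ell$, formula \eqref{eq:length} gives
\[
p^{-1}(\operatorname{int}J)\subset S(u)\subset p^{-1}(J).
\]
In particular $D_L\subset S(u)$, so $e\in S(u)$ and $|S(u)|\geq q(2L+1)>n$. As $S(u)$ is finite, $J$ is bounded, say $J=[a,b]$. Left multiplication by an element of $K$ changes $p$ by at most $r$. Therefore $p$ maps $KS(u)\setminus S(u)$ into $[a-r,a]\cup[b,b+r]$, and
\[
|KS(u)\setminus S(u)|\leq 2q(r+1)<\epsilon q(2L+1)\leq\epsilon|S(u)|.
\]

\emph{The bases.} Let $\CW$ be a finite cover of $X$ by open sets with null boundary and diameter less than $\epsilon$. Put
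\[
\CV=\{g^{-1}hU: g,h\in E\}\cup\{g^{-1}W: g\in E,\ W\in\CW\},
\qquad N=\bigcup_{V\in\CV}\partial V.
\]
Then $N$ is closed and null. Partition $U\setminus N$ into finitely many non-empty sets $B_i$ by grouping together the points that lie in the same members of $\CV$. Each $B_i$ is open, since membership in any $V\in\CV$ is locally constant off $N$.

Whether $g\in E$ belongs to $S(u)$ depends only on which of the sets $hU$, $h\in E$, contain $gu$. So $S(u)$ takes a constant value $S_i$ on $B_i$. By \eqref{eq:unique}, the family $\{(S_i,B_i)\}$ is an open castle, and we have checked (i). Each level $gB_i$ meets some $W\in\CW$, and so lies in $W$ because $g^{-1}W\in\CV$. This gives (ii). By \eqref{eq:unique} again, the remainder is contained in the null set $EN$, which gives (iii).
\end{proof}

\begin{rmk}
If $X$ is zero-dimensional, we may take $U$ and the members of $\CW$ to be clopen. The remainder is then empty, and Theorem \ref{thm:B} is already proved in this case.
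\end{rmk}

In general the remainder has to be absorbed. The next lemma, valid for any action, allows us to cancel the overlap of $gA$ and $O$ from both sides of $A\prec O$. What is left of $A$ is again closed, and what is left of $O$ is again open, so the lemma can be iterated.

\begin{lem}\label{lem:cancel}
Let $A\subset X$ be closed, $O\subset X$ open and $g\in\Gamma$. If $A\setminus g^{-1}O\prec O\setminus gA$, then $A\prec O$.
\end{lem}

\begin{proof}
Cover $A\setminus g^{-1}O$ by open sets $V_1,\dots,V_m$ with pairwise disjoint translates $s_jV_j\subset O\setminus gA$. After shrinking this cover of a compact set, we may assume that the closed set $C=\bigcup_j s_j\overline{V_j}$ misses $gA$. Then the open set $V_0=g^{-1}(O\setminus C)$ contains $A\cap g^{-1}O$. So $V_0,\dots,V_m$ cover $A$, and $gV_0,s_1V_1,\dots,s_mV_m$ are pairwise disjoint subsets of $O$.
\end{proof}

\begin{prop}\label{prop:null}
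Let $\Gamma$ be virtually $\Z$ and let $\Gamma\curvearrowright X$ be minimal. Then $A\prec O$ for every closed null set $A$ and every non-empty open set $O$.
\end{prop}

\begin{proof}
Suppose that $A\not\prec O$. We claim that for each $r$ there is a point $x_r$ with
\begin{equation}\label{eq:count}
|\{s\in D_r: sx_r\in O\}|\leq|\{t\in D_{2r}: tx_r\in A\}|.
\end{equation}
Write $D_r=\{g_1,\dots,g_m\}$. Starting from $A_0=A$ and $O_0=O$, define
\[
P_j=A_{j-1}\cap g_j^{-1}O_{j-1},\qquad A_j=A_{j-1}\setminus P_j,\qquad O_j=O_{j-1}\setminus g_jP_j.
\]
Thus $A_j=A_{j-1}\setminus g_j^{-1}O_{j-1}$ is closed and $O_j=O_{j-1}\setminus g_jA_{j-1}$ is open. By Lemma \ref{lem:cancel} and induction, $A_j\not\prec O_j$ for all $j$. In particular $A_m$ is non-empty, and we choose $x_r\in A_m$.

For each $j$ we have $x_r\in A_j$, so $g_jx_r\notin O_{j-1}$. Hence $D_rx_r$ misses $O_m=O\setminus\bigcup_jg_jP_j$. If $s\in D_r$ and $sx_r\in O$, we can therefore pick $j$ with $sx_r\in g_jP_j$. Then $t=g_j^{-1}s$ lies in $D_{2r}$, and $tx_r\in P_j\subset A$. The sets $P_j$ are pairwise disjoint, so $t$ determines $j$, and hence also $s=g_jt$. Thus $s\mapsto t$ is injective, which proves \eqref{eq:count}.

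Now consider the probability measures
\[
\mu_r=\frac1{|D_r|}\sum_{s\in D_r}\delta_{sx_r},\qquad
\nu_r=\frac1{|D_{2r}|}\sum_{t\in D_{2r}}\delta_{tx_r}.
\]
Since $|D_{2r}|\leq2|D_r|$, inequality \eqref{eq:count} gives $\mu_r(O)\leq2\nu_r(A)$. Pass to a subsequence along which $\mu_r\to\mu$ and $\nu_r\to\nu$ in the weak* topology. Both limits are invariant because $(D_r)$ is a F{\o}lner sequence. By the portmanteau theorem,
\[
\mu(O)\leq\liminf\mu_r(O)\leq2\limsup\nu_r(A)\leq2\nu(A)=0.
\]
This contradicts minimality.
\end{proof}

The two propositions together give Theorem \ref{thm:B}.

\begin{cor}\label{cor:B}
Let $\Gamma$ be virtually $\Z$ and let $\Gamma\curvearrowright X$ be minimal and topologically free with the small boundary property. Then the action is almost finite.
\end{cor}

\begin{proof}
Given $K$, $\epsilon$ and $n$, take the castle $\{(S_i,B_i)\}$ of Proposition \ref{prop:castle}. It satisfies (i) and (ii) of Definition \ref{defn:af}. Put $S_i'=\{e\}$, so that $|S_i'|<|S_i|/n$. The remainder $A$ is closed and null. In particular $A\neq X$, so the open set $\bigsqcup_iS_i'B_i=\bigsqcup_iB_i$ is non-empty. Proposition \ref{prop:null} gives $A\prec\bigsqcup_iS_i'B_i$.
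\end{proof}

Finally we deduce Theorem \ref{thm:A}. Only the first implication in its proof needs an additional observation. The other three are known (see \cite{LM} and \cite{GGGKN}) and are included for completeness.

\begin{cor}\label{cor:A}
Let $F$ be a locally finite normal subgroup of a countable group $\Gamma$ such that $\Gamma/F$ is virtually $\Z$. Let $\Gamma\curvearrowright X$ be a minimal action on the Cantor set with $X/F$ Hausdorff. The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the action is topologically free;
\item it is almost finite;
\item it is almost finite in measure;
\item it is essentially free.
\end{enumerate}
If they hold, then $F$ is finite.
\end{cor}

\begin{proof}
Note that $\Gamma$ is amenable, being an extension of amenable groups.

(i)$\Rightarrow$(ii). Let $x$ have trivial stabilizer. The orbit $Fx$ is closed, since it is the preimage of a point of $X/F$. Being countable and compact, it has an isolated point by Baire's theorem. As $F$ acts transitively on it, all its points are isolated, so it is finite. Hence $F$ is finite and $\Gamma$ is virtually $\Z$. Clopen sets have empty boundary, so Corollary \ref{cor:B} applies.

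(ii)$\Rightarrow$(iii). In Definition \ref{defn:af}(iii) we have $\mu(A)\leq\sum_i|S_i'|\mu(B_i)\leq1/n$ for all $\mu\in M_\Gamma(X)$. Take $n>1/\epsilon$.

(iii)$\Rightarrow$(iv). Let $g\neq e$, $\epsilon>0$ and $\mu\in M_\Gamma(X)$. Take a castle with $(\{g\},\epsilon)$-F{\o}lner shapes whose remainder has measure less than $\epsilon$. If $s$ and $gs$ both lie in $S_i$, then $sB_i\cap gsB_i=\emptyset$, so $g$ fixes no point of $sB_i$. The fixed point set of $g$ therefore has measure at most
\[
\epsilon+\sum_i|gS_i\setminus S_i|\,\mu(B_i)\leq2\epsilon.
\]
As $\epsilon$ and $\mu$ were arbitrary, this set is null.

(iv)$\Rightarrow$(i). By minimality, a closed null set has empty interior.
\end{proof}

\end{document}
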